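\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{{\bf Theorem}}[section]
\newtheorem{lemma}[theorem]{{\bf Lemma}}
\newtheorem{corollary}[theorem]{{\bf Corollary}}
\newtheorem{proposition}[theorem]{{\bf Proposition}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{{\bf Remark}}

\newcommand{\lk}[2]{{\rm lk}_{#1}(#2)}
\newcommand{\vol}{{\rm vol}}
\newcommand{\Fl}{{\rm Fl}}
\newcommand{\bary}{{\rm Bar}}
\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Stability of the Novik--Swartz inequality\\ and hyperbolic volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In 2009, Novik and Swartz confirmed Kalai's conjecture that $g_2\geq\binom{d+2}{2}\beta_1$ for every triangulated closed manifold of dimension $d\geq 3$. Equality holds only for stacked manifolds. We prove a stability theorem for this inequality, of optimal order, in every dimension $d\geq 3$. If the two sides differ by $\eps$, then the fundamental class is carried, in the classifying space of the fundamental group, by a complex with $O(\eps)$ edges.

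As a consequence, the inequality gains a geometric term. For hyperbolic manifolds, and for manifolds of pinched negative curvature, $g_2\geq\binom{d+2}{2}\beta_1+c\cdot{\rm volume}$. In dimension three we also determine the least value of $g_2-10\beta_1$, up to a universal factor, for every closed manifold.
\end{abstract}

\noindent {\small {\em MSC 2020\,:} 57Q15, 05E45, 52C25, 53C23.}

\section{Introduction and results}

For a connected triangulated closed $d$-manifold $X$ with $d\geq 3$, put
\[
g_2(X)=f_1(X)-(d+1)f_0(X)+\binom{d+2}{2},\qquad
\eps(X)=g_2(X)-\binom{d+2}{2}\beta_1(X;\ZZ_2).
\]
We call $\eps(X)$ the {\em excess} of $X$. Novik and Swartz \cite{NS} proved that $\eps(X)\geq 0$, settling a conjecture of Kalai \cite{KA}. Neighbourly triangulations of excess zero are called {\em tight-neighbourly}.

The excess vanishes only if $X$ is stacked, that is, built from boundaries of simplices by connected sums and handle additions. For $d\geq 4$ this is proved in \cite{NS}. For $d=3$, Burton, Datta, Singh and Spreer \cite{BDSS} used their separation index to show that tight-neighbourly triangulations have stacked vertex-links. The full statement is due to Bagchi \cite{BA} and Murai \cite{MU}.

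This article is about what a positive excess measures. It cannot bound the size of $X$, since subdividing a facet and adding a handle both leave it unchanged. It does bound the size of the fundamental class. Write $B\pi$ for the classifying space of $\pi=\pi_1(X)$. Our main result is:

\begin{theorem}\label{thm:main}
For each $d\geq 3$ there is a constant $C_d$ with the following property. Let $X$ be a connected triangulated closed $d$-manifold, orientable over a field $\FF$. Then there are a simplicial complex $Z$ with
\[
f_1(Z)\leq C_d\,\eps(X)
\]
and a map $Z\to B\pi$ such that the image of $H_d(Z;\FF)$ in $H_d(B\pi;\FF)$ contains the image of the fundamental class of $X$.
\end{theorem}

Say that $X$ {\em dominates} a closed connected $d$-manifold $N$ if some map $X\to N$ is non-zero on $H_d(\,\cdot\,;\FF)$ for some field $\FF$. For instance, every triangulation of $N$ dominates $N$, and so does every triangulation of a connected sum $N\# M$. From Theorem~\ref{thm:main} we obtain a lower bound theorem with a volume term:

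\begin{theorem}\label{thm:volume}
Let $N$ be a closed connected Riemannian manifold of dimension $d\geq 3$ with sectional curvatures in $[-\kappa^2,-1]$. If $X$ dominates $N$, then
\[
g_2(X)\geq\binom{d+2}{2}\beta_1(X;\ZZ_2)+c\,\vol(N),
\]
where $c>0$ depends only on $d$ and $\kappa$.
\end{theorem}

Since $f_1\leq\binom{f_0}{2}$, this strengthens the Heawood-type vertex bound of Lutz, Sulanke and Swartz \cite{LSS}:

\begin{corollary}\label{cor:heawood}
Under the hypotheses of Theorem~$\ref{thm:volume}$,
\[
\binom{f_0(X)-d-1}{2}\geq\binom{d+2}{2}\beta_1(X;\ZZ_2)+c\,\vol(N).
\]
\end{corollary}

The straightening argument of Gromov and Thurston \cite{GR} bounds the volume by the number of {\em facets}, and Lazarovich \cite{LA} has bounds in terms of numbers of cells for hyperbolic groups. Such bounds say nothing about the excess. For $d\geq 4$, the number of facets can moreover be far larger than the number of edges.

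On the combinatorial side, Murai and Novik \cite{MN} replaced $\beta_1$ by the rank of $\pi$ in the Novik--Swartz inequality. The rank stays bounded along the cyclic covers of a fibred hyperbolic manifold, while the volume tends to infinity. Swartz \cite{SW} showed that only finitely many PL manifolds of a given dimension have triangulations with bounded $g_2$. In all our results the Betti number term is subtracted first, with its sharp coefficient.

In dimension three we can control the manifold itself. For a closed connected $3$-manifold $M$, let $t(M)$ be the least value of $\sum_i f_3(Y_i)$ over all ways of writing $M$ as a connected sum of triangulated $3$-manifolds $Y_1,\dots,Y_r$, $r\geq 0$, and any number of $S^2$-bundles over $S^1$. We prove:

\begin{theorem}\label{thm:three}
There is a constant $c>0$ such that, for every closed connected $3$-manifold $M$,
\[
c\,t(M)\leq\min\{\eps(X): X \mbox{ triangulates } M\}\leq t(M).
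\]
\end{theorem}

In particular, $g_2-10\beta_1$ is at least a constant multiple of the simplicial volume. For $g_2$ itself, a comparison with Matveev's complexity appears in \cite{LSS}, building on Walkup's work \cite{WA}.

\begin{remark}\label{rem:sharp}
The linear dependence in Theorems~\ref{thm:main} and~\ref{thm:volume} is best possible. Lifting a fixed triangulation of $N$ to a cover of degree $m$ gives excess $O(m)$. This remains so after a connected sum with any stacked manifold.

We do not obtain sharp constants, and the one in dimension three is very poor. We also leave open whether $\beta_1$ can be replaced by the rank of $\pi$, and whether the higher $g$-numbers satisfy similar bounds.
\end{remark}

\section{Preliminaries and basic results}

\subsection{Simplicial complexes and graphs}

Complexes are finite unless they are covering spaces, and triangulated manifolds are closed and connected. Betti numbers are taken over $\ZZ_2$. We write $X[W]$ for the subcomplex induced on $W$, and $v*H$ for the cone over a complex or graph $H$. In a graph, $N(x)$ denotes both the set of neighbours of $x$ and the subgraph they induce, and $N[x]=N(x)\cup\{x\}$.

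The clique complex of a graph $H$ is denoted by $\Fl(H)$, and complexes of this form are called {\em flag}. A triangulated $2$-sphere is flag if and only if it has more than four vertices and each of its $3$-cycles bounds a face. It then has at least six vertices, and its vertex-links are chordless cycles of length at least four.

For an oriented chain $z$ and a vertex $x$, define the chain $z/x$ in the link of $x$ by
\[
z=x*(z/x)+(\mbox{terms not containing } x).
\]
Then $\partial(z/x)=-(\partial z)/x$ and $(z/x)/y=-(z/y)/x$. If $z$ is a cycle and $z/x=\partial w$ in the link of $x$, then $z+\partial(x*w)$ avoids $x$. Similarly, if $(z/x)/y$ bounds in the link of $xy$, then $z$ is homologous to a cycle avoiding the edge $xy$.

\subsection{Stresses and rigidity}

Following Kalai \cite{KA}, we count edges by means of stresses. We need them in characteristic two. Let $\KK=\ZZ_2(t_1,t_2,\dots)$. Given a graph $H$ and $r\geq 1$, assign to the vertices vectors $p_v\in\KK^{r+1}$ with algebraically independent coordinates.

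A {\em motion} is a family of linear forms $m_v$ with $m_v(p_v)=0$. Its {\em strain} is the function $uv\mapsto m_u(p_v)+m_v(p_u)$ on $E(H)$. An {\em $r$-stress} is a function $\omega\colon E(H)\to\KK$ orthogonal to all strains. Equivalently, $\sum_v\omega_{uv}p_v\in\KK p_u$ for every $u$. A stress {\em involves} a vertex if it is non-zero on an edge at that vertex.

The graph is {\em $r$-independent} if it has no non-zero $r$-stress, and {\em $r$-dependent} otherwise. It is {\em $r$-rigid} if every motion of zero strain is of the form $m_v=a(p_v,\cdot)$ for an alternating form $a$. A pair $c$ of vertices is {\em $r$-linked} in $H$ if it is an edge, or if $H+c$ has an $r$-stress which is non-zero on $c$. Being linked is the closure relation of a linear matroid.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[{\rm (a)}]
\item An $r$-independent graph on $n$ vertices has at most $rn$ edges, and at most $rn-\binom{r+1}{2}$ edges if $n\geq r$.
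\item No $r$-stress involves a vertex of degree at most $r$.
\item The ends of a path are $1$-linked in it.
\item If an $r$-stress of $H$ involves $x$, then some $(r+1)$-stress of $v*H$ is non-zero on $vx$. Pairs that are $r$-linked in $H$ are $(r+1)$-linked in $v*H$.
\end{enumerate}
\end{lemma}

\begin{proof}
The motions form a space of dimension $rn$. For $n\geq r$, the alternating forms give a subspace of dimension $\binom{r+1}{2}$ with zero strain. This proves (a). Part (b) holds because any $r+1$ of the $p_v$ are linearly independent. For $r=1$, a motion is $m_v=c_v\det(p_v,\cdot)$, with strain $(c_u-c_v)\det(p_u,p_v)$. This proves (c).

For (d), change coordinates so that $p_v=(0,\dots,0,1)$ and $p_y=(p'_y,a_y)$ for $y\in V(H)$. An $r$-stress of $H$ is the off-diagonal part of a symmetric matrix $\Omega$ with $\sum_y\Omega_{uy}p'_y=0$ for all $u$. We may choose $\Omega$ over the field generated by the coordinates of the $p'_y$. Giving $vu$ the value $-\sum_y\Omega_{uy}a_y$ extends it to an $(r+1)$-stress. This value is non-zero whenever row $u$ of $\Omega$ is non-zero.
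\end{proof}

The space of $r$-stresses is dual to the degree two part of the Stanley--Reisner ring modulo $r+1$ generic linear forms. The next result is due to Kalai \cite{KA} in characteristic zero. For arbitrary characteristic, see \cite[Section 5]{NS}.

\begin{proposition}\label{prop:rigid}
In a triangulated $d$-manifold with $d\geq 3$, the graph of every vertex-star is $(d+1)$-rigid.
\end{proposition}

\subsection{Random induced subcomplexes of $2$-spheres}

Let $X_p$ be the subcomplex of $X$ induced on a random set which contains each vertex independently with probability $p$.

\begin{proposition}[Burton, Datta, Singh, Spreer; Murai]\label{prop:sep}
If $L$ is a triangulated $2$-sphere with $n$ vertices and $0\leq p\leq 1$, then
\[
\EE\,\beta_0(L_p)-1\leq (n-4)\,p(1-p)^3-(1-p)^4.
\]
\end{proposition}

The right-hand side is the value for stacked spheres. Thus the proposition follows from the fact that stacked spheres maximise $\sum_{|W|=i}\beta_0(L[W])$ for each $i$. This is what the size-preserving injections in the proof of \cite[Theorem 1.1]{BDSS} show. By Hochster's formula, it is also Murai's bound on the linear strand of the graded Betti numbers \cite[Section 5]{MU}.

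\subsection{Negative curvature}

Let $\widetilde N$ be a complete simply connected $d$-manifold with curvatures in $[-\kappa^2,-1]$ and distance $\rho$. Write
\[
(x|y)_p=\tfrac12\big(\rho(p,x)+\rho(p,y)-\rho(x,y)\big).
\]
Comparison with the hyperbolic plane (see \cite{BH}) gives the following, for a universal integer $\delta\geq 1$.
\begin{enumerate}[{\rm (H1)}]
\item $(x|z)_p\geq\min\{(x|y)_p,(y|z)_p\}-\delta$.
\item $\sin\big(\frac12\angle_p(x,y)\big)\leq e^{-(x|y)_p}$, and hence $\angle_p(x,y)\leq\pi e^{-(x|y)_p}$.
\item If $\angle_p(x,y)\geq\pi-2\theta$ with $0\leq\theta\leq 1$, then $\sinh\rho(p,[x,y])\leq\tan\theta\leq 2\theta$.
\end{enumerate}

The {\em barycentre} of points $a_i$ with convex weights $w_i$ is the unique minimiser $p$ of $\sum w_i\rho(\cdot,a_i)^2$. It depends continuously on the weights and satisfies $\sum w_i\exp_p^{-1}(a_i)=0$; see \cite{KAR}. For a finite set $A$, let $\bary(A)$ be the set of all its barycentres. If $p\in\bary(A)\setminus A$, then the directions from $p$ to the points of $A$ do not lie in an open hemisphere.

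\section{The excess in dimension at least four}

The proof for $d\geq 4$ has two parts. The excess bounds the dimension of a space of local stresses. On the other hand, a representative of the fundamental class with as few edges as possible has many local stresses. Local stresses are used in a related way by Novik and Zheng \cite{NZ}, for spheres without large missing faces.

Let $\overline X$ be the complex whose faces are the cliques of the graph of $X$ in which every $3$-cycle is null-homotopic in $X$. Then $X\subseteq\overline X$, and the two complexes have the same graph and the same fundamental group. Let $\Lambda\subseteq\KK^{E(X)}$ be spanned by the $(d+1)$-stresses of the graphs of the vertex-stars of $\overline X$. Put $\lambda=\dim\Lambda$.

\begin{lemma}\label{lem:lambda}
$\lambda\leq\eps(X)$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the space of alternating forms on $\KK^{d+2}$. The $1$-cocycles of $\overline X$ with values in $\mathcal A$ form a space of dimension $\binom{d+2}{2}(f_0-1+\beta_1)$. For such a cocycle $\alpha$, put
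\[
\sigma_\alpha(xy)=\alpha_{xy}(p_x,p_y).
\]
On the star of $v$ we have $\alpha_{xy}=\alpha_{vy}-\alpha_{vx}$, where $\alpha_{vv}=0$. So on this star $\sigma_\alpha$ is the strain of the motion $m_x=-\alpha_{vx}(p_x,\cdot)$. Hence $\sigma_\alpha\in\Lambda^\perp$.

Suppose that $\sigma_\alpha=0$. By Proposition~\ref{prop:rigid}, there are $a_v\in\mathcal A$ with
\[
(\alpha_{vx}+a_v)(p_x,\cdot)=0\qquad\mbox{for all } x\in N[v].
\]
In particular $a_v(p_v,\cdot)=0$, so $a_v$ lies in a fixed subspace of dimension $\binom{d+1}{2}$.

Let $uv$ be an edge, and choose a facet of $X$ containing it. Subtracting the equations for $u$ and $v$ gives $(\alpha_{uv}+a_u-a_v)(p_x,\cdot)=0$ for the $d+1$ vertices $x$ of this facet. An alternating form whose radical contains a hyperplane is zero. Thus $\alpha_{uv}=a_v-a_u$, and the kernel of $\alpha\mapsto\sigma_\alpha$ has dimension at most $\binom{d+1}{2}f_0$. Therefore
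\[
f_1-\lambda=\dim\Lambda^\perp\geq\binom{d+2}{2}(f_0-1+\beta_1)-\binom{d+1}{2}f_0=f_1-\eps(X).\qedhere
\]
\end{proof}

The next lemma produces stresses from homology. Chains have coefficients in $\FF$, which is unrelated to $\KK$.

\begin{lemma}\label{lem:local}
Let $H$ be a graph, $z$ a $3$-cycle of $\Fl(H)$, and $x$ a vertex such that $z/x$ does not bound in $\Fl(N(x))$. Then $x$ has at least five neighbours $y$ for which the subgraph induced on $N[x]\cup N[y]$ has a $4$-stress involving $x$ or $y$.
\end{lemma}

\begin{proof}
If $N(x)$ is $3$-dependent, then it has at least five vertices, and every neighbour of $x$ will do by Lemma~\ref{lem:basic}(d). So assume that $N(x)$ is $3$-independent.

Consider a non-zero $2$-cycle of $\Fl(N(x))$ with minimal support. Its support is strongly connected and has one-dimensional second homology over $\FF$. So it has $\chi\leq 2$. Each of its edges lies in at least two of its triangles, whence
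\[
f_1\geq 3f_0-3\chi\geq 3f_0-6.
\]
By Lemma~\ref{lem:basic}(a), equality holds throughout. The support is thus a connected closed surface, possibly with vertices identified, and $\chi=2$. So it is a $2$-sphere.

Cutting such spheres along $3$-cycles that do not bound faces, we can write
\begin{equation}\label{eq:spheres}
z/x=\sum_i\gamma_iS_i+(\mbox{a boundary in }\Fl(N(x))).
\end{equation}
Here $\gamma_i\neq 0$, and the $S_i$ are distinct flag $2$-spheres, each with a chosen orientation. The sum is not empty. By Lemma~\ref{lem:basic}(a), the graph of each $S_i$ is an induced subgraph of $H$.

Two of these spheres that share $m\geq 3$ vertices meet in a triangle. Indeed, their union is $3$-independent, so their intersection has at least $3m-6$ edges. A maximal planar subgraph of a flag $2$-sphere is a triangle or the whole graph.

We show that every vertex $y$ of $S_1$ has the required property. If $N(y)$ is $3$-dependent, this follows from Lemma~\ref{lem:basic}(d). Otherwise we write $z/y=\sum_j\gamma'_jS'_j+(\mbox{a boundary})$ as in \eqref{eq:spheres}. Choose an edge $ya$ of $S_1$, and let $J=N(x)\cap N(y)\cap N(a)$. Since $(z/x)/y=-(z/y)/x$, the $0$-chain
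\[
\sum_i\gamma_i\,(S_i/y)/a+\sum_j\gamma'_j\,(S'_j/x)/a
\]
bounds in $J$.

Each non-zero term of this chain is a multiple of the difference of two vertices. These are the vertices opposite to $ya$ in $S_i$, or opposite to $xa$ in $S'_j$. Call this pair the {\em chord} of the sphere, and let $c$ be the chord of $S_1$. As $\gamma_1\neq 0$, the ends of $c$ are joined by a path consisting of edges of $J$ and chords of other spheres.

The pair $c$ is not an edge of $S_1$, so $S_1+c$ is $3$-dependent. The subgraph of $S_1+c$ induced on $y$ and its neighbours is a wheel with one chord. It is $3$-independent, by repeated use of Lemma~\ref{lem:basic}(b). So some $3$-stress of $S_1+c$ involves a vertex $w\notin N[y]$. Hence $x*(S_1+c)$ has a $4$-stress $\omega$ which is non-zero on $xw$.

Let $H'$ be the subgraph induced on $N[x]\cup N[y]$, with the edge $xw$ deleted. No $S'_j$ contains $w$. No $S_i$ with $i\neq 1$ contains all of $y,a,w$, since these vertices do not form a triangle. Thus, for every other sphere with a chord, the graph of its cone $x*S_i$ or $y*S'_j$ lies in $H'$. Its chord is $3$-linked in the sphere by Lemma~\ref{lem:basic}(a), and hence $4$-linked in $H'$.

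Now cone the path above successively with $a$, $y$ and $x$. By Lemma~\ref{lem:basic}(c) and (d), the pair $c$ is $4$-linked in $H'$. So we can cancel the value of $\omega$ on $c$ without changing its value on $xw$. The resulting stress involves $x$.
\end{proof}

\begin{corollary}\label{cor:dependent}
If $j\geq 3$ and $H_j(\Fl(H);\FF)\neq 0$, then $H$ is $(j+1)$-dependent.
\end{corollary}

\begin{proof}
Pass to a minimal induced subgraph with this property, and let $z$ be a non-bounding $j$-cycle. By minimality, $z/x$ does not bound in $\Fl(N(x))$ for any vertex $x$. For $j=3$, apply Lemma~\ref{lem:local}. For $j>3$, apply induction to $N(x)$, and then Lemma~\ref{lem:basic}(d).
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:main}$ for $d\geq 4$]
For a subgraph $G$ of the graph of $X$, consider the faces of $\overline X$ all of whose edges lie in $G$. Choose $G$ with the fewest edges such that this subcomplex contains a cycle $z$ homologous in $\overline X$ to the fundamental cycle of $X$. Call the subcomplex $Z$, and let $m=f_1(Z)$. The classifying map of $X$ extends to $\overline X$. By Lemma~\ref{lem:lambda}, it therefore suffices to show that $m\leq C_d\lambda$.

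Let $H_v$ be the graph of $\lk{Z}{v}$. If three of the $3$-cycles in a $4$-clique are null-homotopic, then so is the fourth. Hence $\lk{Z}{v}=\Fl(H_v)$. By the choice of $G$,
\begin{equation}\label{eq:minimal}
(z/v)/x \mbox{ does not bound in } \lk{Z}{vx}, \mbox{ for every edge } vx \mbox{ of } Z.
\end{equation}

Put $T=144d$. Call an edge of $Z$ {\em light} if it lies in at most $T$ triangles of $Z$, and {\em heavy} otherwise. Let $h$ be the number of heavy edges. We first show that
\begin{equation}\label{eq:heavy}
h\leq 2\lambda+8dm/T.
\end{equation}

Order the vertices. For an edge $vx$ with $v<x$, let $n(vx)$ be the number of triangles $vxy$ of $Z$ with $y>x$. Call $vx$ {\em leading} if $x$ is involved in a $d$-stress of the subgraph of $H_v$ induced on $\{y:y\geq x\}$. By Lemma~\ref{lem:basic}(d), a leading edge is the lexicographically first edge in the support of an element of $\Lambda$. So there are at most $\lambda$ leading edges.

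Fix $v$, and take all edges $xy$ of $H_v$ with $v<x<y$ and $vx$ not leading. These form a $d$-independent graph, because the first vertex involved in a stress would give a leading edge. By Lemma~\ref{lem:basic}(a), the sum of $n(vx)$ over all non-leading edges is at most $dm$.

For a uniformly random order, a heavy edge has $n(vx)\geq T/4$ with probability at least $1/2$. Indeed, this fails only if $v$ or $x$ is among the last $T/4$ vertices of the star of $vx$. So, for some order, at least $h/2$ edges have $n(vx)\geq T/4$. At most $4dm/T$ of them are not leading. This proves \eqref{eq:heavy}.

It remains to count the light edges. We use the following observation. If each member of a family in $\Lambda$ is supported on at most $s$ edges, then the supports together cover at most $s\lambda$ edges. To see this, choose a basis of the span from the family.

\medskip

\noindent{\bf Case 1:} $d\geq 5$. Let $vx$ be light. By \eqref{eq:minimal} and Corollary~\ref{cor:dependent}, the graph of $\lk{Z}{vx}$ is $(d-1)$-dependent. Coning with $x$ and then with $v$ gives an element of $\Lambda$ which is non-zero on $vx$. It is supported on at most $(T+2)^2$ edges. Hence $m-h\leq (T+2)^2\lambda$.

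\medskip

\noindent{\bf Case 2:} $d=4$. Write each light edge as $vx$, with a chosen end $v$. By \eqref{eq:minimal}, Lemma~\ref{lem:local} applies to $H_v$, $z/v$ and $x$. Fix five neighbours $y$ of $x$ in $H_v$ as given by that lemma.

\smallskip

\noindent{\bf Subcase 2a:} $vy$ is light for one of these $y$. Coning with $v$ gives an element of $\Lambda$ which is non-zero on $vx$ or on $vy$. It is supported on at most $(2T+3)^2$ edges. A light edge shares a triangle with at most $2T$ other edges. So this subcase accounts for at most $(2T+1)(2T+3)^2\lambda$ edges.

\smallskip

\noindent{\bf Subcase 2b:} All five edges $vy$ are heavy. For fixed $v$, let $B_v$ be the set of such $x$, and let $R_v=\{y: vy \mbox{ is heavy}\}$. Each $x\in B_v$ has five chosen edges to $R_v$ in $H_v$. Take a maximal subset $B'\subseteq B_v$ whose chosen edges form a $4$-independent graph. Then $5|B'|\leq 4(|B'|+|R_v|)$, so $|B'|\leq 4|R_v|$.

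Each $x\in B_v\setminus B'$ is involved in a $4$-stress on the vertex set $B'\cup R_v\cup\{x\}$. Cone these stresses with $v$, and restrict them to the light edges. Their values on the edges $vx$ show that they span a space $U_v$ of dimension at least $|B_v|-4|R_v|$.

Order the light edges. The non-zero vectors of a $k$-dimensional space have exactly $k$ distinct first non-zero positions. Each first position for $U_v$ is one for the restriction of $\Lambda$ to the light edges, which has at most $\lambda$ of them. A light edge lies in at most $T+2$ of the graphs $v*H_v$. Therefore $\sum_v\dim U_v\leq (T+2)\lambda$. Since $\sum_v|R_v|=2h$, this subcase accounts for at most $(T+2)\lambda+8h$ edges.

\medskip

In both cases $m\leq C\lambda+9h$, where $C$ depends only on $d$. By \eqref{eq:heavy}, we get $m\leq (C+18)\lambda+m/2$, and so $m\leq 2(C+18)\lambda$.
\end{proof}

\section{The excess in dimension three}

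The graph of a $2$-sphere has no non-zero $3$-stress, so the method above does not apply. We use instead the averaged Morse inequalities of Bagchi and Datta \cite{BD14}, as in \cite{BDSS}. The new step is to stop the averaging shortly before its end, and to estimate the remainder by duality.

\begin{lemma}\label{lem:flag}
There is a constant $c>0$ such that $\eps(Y)\geq c\,f_1(Y)$ for every triangulated $3$-manifold $Y$ whose vertex-links are all flag.
\end{lemma}

\begin{proof}
Give the vertices independent uniform times in $[0,1]$, and add them in order of time. Adding $v$ attaches a cone over the part $L$ of its link that is already present. By the Mayer--Vietoris sequence, this increases $\beta_1-\beta_0$ by at most $\beta_0(L)-1$. Put
\[
\phi(s)=(2f_1-4f_0)(1-s)s^3-f_0s^4,\qquad\mbox{so that}\qquad\int_0^1\phi(s)\,ds=\frac{g_2(Y)}{10}-1.
\]
Summing Proposition~\ref{prop:sep} over the vertex-links gives, for $0<u<1$,
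\[
\EE\,(\beta_1-\beta_0)(Y_{1-u})\leq\int_u^1\phi(s)\,ds.
\]

If $V(Y)=U\sqcup W$, then $H_i(Y,Y[U])\cong H^{3-i}(Y[W])$ over $\ZZ_2$. The exact sequence of the pair therefore gives
\[
\beta_1(Y)-1\leq(\beta_1-\beta_0)(Y[U])+\beta_2(Y[W]).
\]
Taking expectations, we obtain
\begin{equation}\label{eq:tail}
\frac{\eps(Y)}{10}\geq\int_0^u\phi(s)\,ds-\EE\,\beta_2(Y_u).
\end{equation}
Every vertex has degree at least six, so $f_0\leq f_1/3$. Hence $\phi(s)\geq\frac{5}{12}f_1s^3$ for $s\leq 1/4$. For $u\leq 1/4$, the integral in \eqref{eq:tail} is thus at least $u^4f_1/10$.

We now bound $\beta_2(Y[W])$. Call a triangle of $Y[W]$ {\em covered} if, for each labelling $abc$ of its vertices, there are distinct $x,y\in W\setminus\{a,b,c\}$ such that $abx$ and $acy$ are faces.

Take a $2$-cycle of $Y[W]$ with the fewest triangles in its homology class. If it contains $abc$, then it contains further triangles $abx$ and $acy$. Suppose that $x=y$. Then $bcx$ is a $3$-cycle in the flag sphere $\lk{Y}{a}$, so $abcx$ is a tetrahedron of $Y[W]$. Adding its boundary makes the cycle smaller, a contradiction. So every triangle of the cycle is covered. Hence $\beta_2(Y[W])$ is at most the number of covered triangles.

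Let $d_e$ be the number of triangles of $Y$ containing the edge $e$. For a triangle $\tau$, let $d_\tau$ be the median of the three numbers $d_e$ for its edges. Using its two edges of smallest degree, we see that $\tau$ is a covered triangle of $Y_u$ with probability at most $u^3\min\{1,ud_\tau\}^2$.

If $d_\tau\geq k$, then $\tau$ has a vertex $a$ at which both its edges have degree at least $k$. The opposite edge joins two vertices of degree at least $k$ in the planar graph of $\lk{Y}{a}$. Hence
\[
\#\{\tau:d_\tau\geq k\}\leq 6\,\#\{e:d_e\geq k\}\qquad\mbox{for all } k.
\]
With $\psi(x)=\min\{x,1/x\}$, it follows that
\[
\EE\,\beta_2(Y_u)\leq 6u^3\sum_e\min\{1,ud_e\}^2=6u^4\sum_e d_e\,\psi(ud_e).
\]

Finally, $\sum_e d_e=3f_2\leq 6f_1$, and $\sum_{j\in\ZZ}\psi(2^{-j}x)\leq 4$ for every $x>0$. So one of the $2880$ values $u=2^{-2},\dots,2^{-2881}$ satisfies
\[
\EE\,\beta_2(Y_u)\leq\frac{144}{2880}\,u^4f_1=\frac{u^4f_1}{20}.
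\]
For this value, \eqref{eq:tail} gives $\eps(Y)\geq u^4f_1/2$.
\end{proof}

The reductions in the next proof go back to Walkup \cite{WA}.

\begin{proof}[Proof of Theorem $\ref{thm:three}$]
Both $g_2$ and $\beta_1$ are additive under connected sums along facets. Each $S^2$-bundle over $S^1$ has a triangulation with $g_2=10$ \cite{WA}, and hence with excess zero. Also $\eps(Y)\leq g_2(Y)=f_3(Y)-3f_0(Y)+10\leq f_3(Y)$. This gives the upper bound.

For the lower bound, we show that every triangulated $3$-manifold $X$ is homeomorphic to a connected sum of $S^2$-bundles over $S^1$ and triangulated manifolds $Y_i$ with flag vertex-links, where $\sum_i\eps(Y_i)\leq\eps(X)$. Lemma~\ref{lem:flag} and the inequality $f_3\leq f_1$ then finish the proof. We use induction on $(g_2,f_0)$, ordered lexicographically.

\medskip

\noindent{\bf Case 1:} $X$ contains the boundary of a tetrahedron, but not the tetrahedron itself. By \cite{WA} (see also \cite[Lemma 1.3]{BD08}), there are two possibilities. In the first, $X$ is a connected sum along facets of two triangulated manifolds with fewer vertices. In the second, $X$ arises by a handle addition from a triangulated manifold $X'$, with $g_2(X')=g_2(X)-10$ and $\beta_1(X')=\beta_1(X)-1$. In either case the total excess is unchanged, and induction applies.

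\medskip

\noindent{\bf Case 2:} Case 1 fails, and some $\lk{X}{v}$ has a $3$-cycle $abc$ which does not bound a face of the link. Then $abc\notin X$, as otherwise $vabc$ would fall under Case 1. Insert the triangle $abc$. It splits the link into two $2$-spheres. Replace the star of $v$ by cones over these two spheres. The result triangulates the same manifold, with one more vertex and three more edges. So $g_2$ drops by one, and induction applies.

\medskip

\noindent{\bf Case 3:} Neither case holds. If some vertex has degree four, then $X$ is the boundary of a $4$-simplex, and we take the empty sum. Otherwise all vertex-links are flag, and we take $Y_1=X$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:main}$ for $d=3$]
Let $Z$ be the disjoint union of the $Y_i$ just constructed. By Lemma~\ref{lem:flag}, $f_1(Z)\leq\eps(X)/c$. The space $B\pi$ is a wedge of circles and the spaces $B\pi_1(Y_i)$. The classifying map of $X$ factors through the map which pinches the connecting spheres. So the image of the fundamental class of $X$ is the sum of the images of the fundamental classes of the $Y_i$.
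\end{proof}

\section{Edges and volume}

Benjamini and Eldan \cite{BE} proved that the convex hull of $n$ points in real hyperbolic space has volume $O(n)$. We need the corresponding estimate for barycentres in variable curvature.

\begin{lemma}\label{lem:hull}
For every finite set $A\subseteq\widetilde N$, we have $\vol(\bary(A))\leq C|A|$, where $C$ depends only on $d$ and $\kappa$.
\end{lemma}

\begin{proof}
Assume that $|A|\geq 2$, fix $o\in A$, and write $(x|y)=(x|y)_o$. We order $A$ by a version of the farthest-point rule from computational geometry. Let $a_1=o$ and $s_1=0$. For $i\geq 2$, let $a_i$ be a remaining point which minimises $\max_{j<i}(a_i|a_j)$, and let $s_i$ be this minimum. Then $0=s_1=s_2\leq s_3\leq\cdots$. Put $A_t=\{a_i:s_i\leq t\}$. Every $a\notin A_t$ satisfies $(a|b)>t$ for some $b\in A_t$.

Let $p\in\bary(A)\setminus A$ and $r=\rho(o,p)$. For integers $m\geq 0$, put
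\[
B_m(p)=\{b\in A_{r+m}:(b|p)>r-m\}.
\]
These sets increase with $m$. The first is empty, and for $m>r$ they contain $a_1$ and $a_2$. Let $m=m(p)\leq r$ be the largest integer with $|B_m(p)|\leq 1$. Choose $a_j,a_i\in B_{m+1}(p)$ with $j<i$, and put $i(p)=i$. Since $s_i\geq(a_i|a_j)$, (H1) gives
\begin{equation}\label{eq:index}
(a_i|p)>r-m-1,\qquad r-m-1-\delta\leq s_i\leq r+m+1.
\end{equation}
It suffices to show that the points with a given index $i$ fill a bounded volume.

\medskip

\noindent{\bf Case 1:} $m<\delta+3$. Let $q$ be the point of $[o,a_i]$ at distance $s_i$ from $o$. By \eqref{eq:index} and (H1), $(p|q)\geq r-m-1-2\delta$. So $\rho(p,q)\leq 3(m+1)+4\delta$. These points lie in a ball of bounded radius.

\medskip

\noindent{\bf Case 2:} $m\geq\delta+3$. Each $a\in A$ either equals some $b\in A_{r+m}$, or satisfies $(a|b)_p\geq(a|b)-r>m$ for some such $b$. If $b\notin B_m(p)$, then $(b|o)_p=r-(b|p)\geq m$. Put $\theta=2\pi e^{-m}$. By (H2), every direction from $p$ to $A$ is within $\theta$ of the direction to $o$, or of the direction to an element of $B_m(p)$.

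These directions do not lie in an open hemisphere. So $B_m(p)=\{b\}$ for some $b=b(p)$, and $\angle_p(o,b)\geq\pi-2\theta$. By (H3),
\begin{equation}\label{eq:tube}
\rho(p,[o,b])\leq 2\theta\leq 1,\qquad\mbox{and hence}\qquad (b|p)\geq r-1.
\end{equation}

Fix $i$, $m$ and $\ell=\lfloor r\rfloor$. We claim that $b(p)$ takes boundedly many values. Let $p,p'$ give distinct points $b,b'$, where $r\geq r'$. Then $b'\in A_{r+m}\setminus B_m(p)$, so $(b'|p)\leq r-m$. Together with \eqref{eq:tube} and (H1), this gives $(b|b')\leq r-m+\delta$. On the other hand, \eqref{eq:index} and (H1) show that $(b|a_i)$ and $(b'|a_i)$ are at least $\ell-m-1-\delta$. Thus
\[
\ell-m-1-2\delta\leq(b|b')\leq\ell-m+1+\delta.
\]

Mark on each geodesic $[o,b]$ the point at distance $\ell-m+2+\delta$ from $o$. This point exists, since $\delta+3\leq m\leq\ell$ and $\rho(o,b)\geq\ell-1$. The Gromov product of two marked points is at most $(b|b')$, and is at least $\ell-m-1-4\delta$ by (H1). So their distance lies between $2$ and $10\delta+6$. The lower curvature bound limits the number of such points, which proves the claim.

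By \eqref{eq:tube}, the points with given $i,m,\ell,b$ lie within $2\theta$ of a geodesic segment of length at most $3$. They therefore fill a volume $O(e^{-(d-1)m})$. By \eqref{eq:index}, there are $O(m)$ values of $\ell$ for given $i$ and $m$. Since $\sum_m m\,e^{-(d-1)m}$ converges, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:volume}$]
Let $X\to N$ be non-zero on $H_d(\,\cdot\,;\FF)$. Then $X$ is orientable over $\FF$. As $N$ is aspherical, the map factors through $B\pi$ up to homotopy. Theorem~\ref{thm:main} therefore gives a complex $Z$ with $f_1(Z)\leq C_d\,\eps(X)$, and a map $g\colon Z\to N$ which is non-zero on $H_d(\,\cdot\,;\FF)$. We may assume that $Z$ has no isolated vertices.

Pull back the universal cover of $N$ to a cover $\widetilde Z$ of $Z$, and lift $g$ to $\tilde g\colon\widetilde Z\to\widetilde N$. Send each point $\sum w_iv_i$ of a simplex of $\widetilde Z$ to the barycentre of the points $\tilde g(v_i)$ with weights $w_i$. This map is equivariant, and is equivariantly homotopic to $\tilde g$ along geodesics. So it descends to a map $g'\colon Z\to N$ homotopic to $g$. Since $g'$ is non-zero on top homology, it is surjective.

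For each vertex $v$ of $Z$, choose a lift. Let $A_v$ be the image under $\tilde g$ of this lift and its neighbours. Then $g'$ maps the star of $v$ into the projection of $\bary(A_v)$. By Lemma~\ref{lem:hull},
\[
\vol(N)\leq C\sum_{v\in V(Z)}(\deg v+1)\leq 4C\,f_1(Z)\leq 4C\,C_d\,\eps(X).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary $\ref{cor:heawood}$]
The inequality $f_1\leq\binom{f_0}{2}$ is equivalent to $g_2\leq\binom{f_0-d-1}{2}$. Now apply Theorem~\ref{thm:volume}.
\end{proof}

\end{document}
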